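\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Lagrangian ridges by terracing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the Ridgification Theorem of \'Alvarez-Gavela, Eliashberg and Nadler: a compact Lagrangian submanifold can be made transverse to any Lagrangian distribution by a ridgy isotopy. The ridgy Lagrangian is generated by a finite sum of explicit corrugations with piecewise cubic profile. No obstruction theory, holonomic approximation or wrinkling is needed. The proof covers the $C^0$-close, relative and adapted forms of the theorem, and shows in addition that the tangent planes need only move by an arbitrarily small angle.
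\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Consider a smooth compact Lagrangian submanifold $L$ of a symplectic manifold $M^{2n}$, together with a field of Lagrangian planes $\gamma\subset TM$. Homotopical obstructions usually prevent a Hamiltonian isotopy from making $L$ transverse to $\gamma$. \'Alvarez-Gavela, Eliashberg and Nadler \cite{AGEN22} discovered that no obstruction remains if $L$ may acquire certain corners, called ridges. Their theorem is one of the inputs to the arborealization of Weinstein skeleta \cite{AGEN20}. The purpose of this article is to prove it directly.

The idea is already visible for $n=1$. Suppose that $\gamma$ has slope $D(x)$ over $x\in\bR$. We look for a small function $\Phi$, which is $C^1$ and piecewise smooth, with $\Phi''\neq D$ everywhere. For any real number $g$, the difference of fractional parts
\[ w(g,\tau)=\{\tau\}-\{\tau-g\} \]
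is periodic in $\tau$, has mean zero, and takes its values in $(g+\bZ)\cap[-1,1]$. Choose a small $c>0$ and put $g=D/c+1/2$. Then $cw$ is small and stays at distance at least $c/2$ from $D$. Because the mean is zero, $cw(g(x),x/\ve)$ is, up to an error $O(\ve)$, the second derivative of a function of $C^1$-norm $O(\ve)$. This function solves the problem.

A sum of such loops avoids any finite number of functions $D$ at once. That is enough in every dimension, since transversality to $\gamma$ is the non-vanishing of a determinant which is affine in each diagonal entry of the Hessian of $\Phi$.

\subsection{Ridges and ridgy isotopies}\label{sec:defs}

We recall the terminology of \cite{AGEN22}. By Weinstein's theorem, a neighborhood of $L$ in $M$ is symplectomorphic to a neighborhood of the zero section in $T^*L$, and we fix such an identification. We write $t^+=\max(t,0)$.

Let $R\subset T^*\bR$ be the union of the two non-negative coordinate half-axes. A closed subset of $M$ is a \emph{ridgy Lagrangian} if near each of its points it is given, in a suitable Darboux chart centered at that point, by $R^k\times\bR^{n-k}\subset (T^*\bR)^k\times T^*\bR^{n-k}$ for some $k$. At such a point it has $2^k$ tangent planes. It is \emph{transverse} to $\gamma$ if all its tangent planes, at all points, are transverse to $\gamma$.

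\begin{definition}\label{def:isotopy}
Let $\psi_1,\dots,\psi_m\in C^\infty(L)$ have $0$ as a regular value, and suppose that the \emph{faults} $N_j=\{\psi_j=0\}$ are mutually transverse, meaning that at each point the differentials of the $\psi_j$ which vanish there are linearly independent. Let $\theta_j$ be a cut-off function equal to $1$ on $N_j$ and supported near $N_j$, and set
\[ E=\sum_{j=1}^m\theta_j(\psi_j^+)^2 .\]
The family of graphs $\{p=t\,dE\}$, $t\geq 0$, is an \emph{earthquake isotopy} of $L$. Concatenating one with an ambient Hamiltonian isotopy gives a \emph{ridgy isotopy}.
\end{definition}

These graphs are ridgy Lagrangians. Indeed, for $t>0$, near a point lying on exactly $k$ faults there are coordinates in which $tE$ differs from $(x_1^+)^2+\dots+(x_k^+)^2$ by a smooth function, and the curve $\{p=2x^+\}$ is linearly symplectomorphic to $R$.

\subsection{Main results}

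\begin{theorem}[Ridgification Theorem]\label{thm:main}
Let $L\subset M$ be a smooth compact Lagrangian submanifold and $\gamma$ a Lagrangian distribution. Then $L$ admits a ridgy isotopy $L_t$, $t\in[0,1]$, with $L_1\pitchfork\gamma$. The following can be arranged simultaneously.
\begin{enumerate}
\item The isotopy is arbitrarily $C^0$-small.
\item If $L\pitchfork\gamma$ along a given closed set $A\subset L$, then $L_t=L$ over a neighborhood of $A$.
\item Every $L_t$ is a graph over $L$, and the tangent planes of $L_1$ are arbitrarily close to those of $L$.
\end{enumerate}
\end{theorem}

With properties (1) and (2) this is Theorem 1.5 and Remark 1.6 of \cite{AGEN22}. Property (3) is a by-product of the present proof. The version for manifolds with corners, which is the one used for arborealization, is Theorem \ref{thm:adapted} below. Apart from Weinstein's neighborhood theorem and basic facts about manifolds and bundles, the only result we use is Sard's theorem: the critical values of a smooth map have measure zero.

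\subsection{Earlier work on the removal of tangencies}

When the homotopical obstructions vanish, tangencies can be simplified within the smooth category. This was shown by Entov \cite{En99} for tangencies of corank one and by \'Alvarez-Gavela \cite{AG18b} in general.

The only previous proof of the Ridgification Theorem that we know is the original one in \cite{AGEN22}, which builds on that theory. It first constructs a discontinuous field of Lagrangian planes transverse to $\gamma$. The jumps of this field are then aligned with its faults, by obstruction theory in Stiefel manifolds and a local surgery. The aligned field is integrated near the faults by the refined holonomic approximation of \cite{AG18a}, and away from them by the Lagrangian wrinkling theorem of \cite{AG18b}. Finally the wrinkles are converted into ridges.

We borrow three ideas from the first of these steps \cite[Section 2]{AGEN22}: to work with one rank one form at a time, to jump over the zero of the determinant, and to protect earlier progress by making each perturbation much smaller than the last. The difference is that our jumps come from a rapidly oscillating function. They are integrable from the outset, so all the remaining steps disappear. The price is a large number of faults.

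The passage from a loop of mean zero to an oscillating function in Lemma \ref{lem:integration} is the basic device of Gromov's convex integration \cite{G86}, used here with discontinuous loops and in a pointwise form like that of Theilli\`ere \cite{T22}. The loop $w$ above expresses the principle of dithering in signal processing, namely that rounding after a uniformly distributed shift is correct on average, see \cite{S64}. The linear algebra in Lemma \ref{lem:flag} is the classical fact that a Lagrangian plane is transverse to some coordinate Lagrangian plane \cite[\S 41]{A89}.

Property (3) brings the theorem close in spirit to Thurston's jiggling lemma \cite{Th74} and its generalization by Fokma, del Pino and Toussaint \cite{FPT25}. Those results treat first order relations and produce singularities along a triangulation. Here the relation on the generating function has second order and the singularities must be ridges. No result from the works cited in this subsection is used below.

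\subsection{Structure of the article}

Section \ref{sec:formal} constructs the loops. Section \ref{sec:integrable} turns them into generating functions and proves Theorem \ref{thm:main}. In both sections we take $L$ without boundary. Boundaries, corners and collars are treated in Section \ref{sec:adapted}.

\section{Formal solution}\label{sec:formal}

\subsection{Sawtooth fields}

For $t\in\bR$ put
\[ s(t)=\left(\tfrac12-t+\bZ\right)\cap\left[-\tfrac12,\tfrac12\right]. \]
This is the sawtooth function $\frac12-\{t\}$, except that at an integer it takes both of its one-sided values $\pm\frac12$. Sums of sets will always mean the set of all sums of their elements. For all $g,\tau\in\bR$ the definition gives
\begin{equation}\label{eq:key}
s(\tau-g)+s(-\tau)\subset(g+\bZ)\cap[-1,1].
\end{equation}

\begin{definition}
A \emph{sawtooth field} is a set-valued function on $L\times\bR$ of the form
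\begin{equation}\label{eq:W}
W(x,\tau)=\sum_{i=1}^m c_i\big(s(\tau-g_i(x))+s(-\tau)\big),
\end{equation}
with constants $c_i>0$ and functions $g_i\in C^\infty(L)$.
\end{definition}

\subsection{Formal avoidance}

The next lemma is a diagonal argument, in which the $i$-th summand of $W$ takes care of the $i$-th function.

\begin{lemma}\label{lem:avoid}
Let $D_i:K_i\to\bR$, $i=1,\dots,m$, be continuous functions on compact subsets of $L$, and let $\delta>0$. There exist a sawtooth field $W$ with values in $[-\delta,\delta]$ and a constant $\kappa>0$ such that
\[ |w-D_i(x)|\geq\kappa\qquad\text{for all } i,\ x\in K_i,\ \tau\in\bR,\ w\in W(x,\tau). \]
\end{lemma}

\begin{proof}
Let $c_i=4^{-i}\delta$. Using a partition of unity, choose $\wh D_i\in C^\infty(L)$ within $c_i/12$ of $D_i+c_i/2$ on $K_i$. Put $\wh D_0=0$ and define $W$ by \eqref{eq:W} with $g_i=(\wh D_i-\wh D_{i-1})/c_i$. By \eqref{eq:key}, any $w\in W(x,\tau)$ is a sum $w_1+\dots+w_m$ with
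\[ |w_j|\leq c_j,\qquad w_j\in\wh D_j(x)-\wh D_{j-1}(x)+c_j\bZ. \]
In particular $|w|\leq\delta$. Now let $x\in K_i$. Since $c_j\bZ\subset c_i\bZ$ for $j\leq i$, the sum $w_1+\dots+w_i$ belongs to $\wh D_i(x)+c_i\bZ$, so its distance from $D_i(x)$ is at least $5c_i/12$. The remaining terms contribute at most $\sum_{j>i}c_j<c_i/3$. Hence $\kappa=c_m/12$ works.
\end{proof}

\section{Integrable solution}\label{sec:integrable}

\subsection{Terraced functions}

Fix a closed disk bundle inside the Weinstein neighborhood of $L$. It is a deformation retract of $T^*L$, so $\gamma$ extends from it to a continuous Lagrangian plane field on all of $T^*L$. The choice of extension is immaterial, because our isotopy will stay inside the disk bundle.

Let $J^2L\to L$ be the vector bundle of $2$-jets of functions, with a fixed norm on its fibers. In coordinates a jet is a tuple $z=(x,v,p,H)$ consisting of a point, a value, a differential and a symmetric Hessian matrix. If $f$ has jet $z$, then the graph of $df$ has tangent plane $\{dp=H\,dx\}$ at $(x,p)$. Denote by $\cR\subset J^2L$ the open set of jets for which this plane is transverse to $\gamma$.

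We work with a class of generating functions which is closed under addition, and postpone all questions of general position to the very end.

\begin{definition}
A \emph{terraced function} on $L$ is an expression
\begin{equation}\label{eq:terraced}
\Phi=f+\sum_{j=1}^m a_j(\phi_j^+)^2,\qquad f,a_j,\phi_j\in C^\infty(L),\quad a_j\geq0.
\end{equation}
The functions $f,a_j,\phi_j$ are part of the data, and nothing is assumed about their zero sets. We say that $\Phi$ is \emph{supported} in an open set $U$ if $U$ contains $\supp f$ and all the sets $\{\phi_j\geq0\}$.
\end{definition}

Each subset $I\subset\{1,\dots,m\}$ determines a compact, possibly empty \emph{plate} and a smooth \emph{branch},
\[ Q_I=\{\phi_j\geq0\text{ for }j\in I,\ \phi_j\leq0\text{ for }j\notin I\},\qquad \Phi_I=f+\sum_{j\in I}a_j\phi_j^2. \]
The plates cover $L$, the function $\Phi$ is $C^1$, and $d\Phi=d\Phi_I$ on $Q_I$. For $x\in L$ and for compact $K\subset L$ define
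\[ j^2_x\Phi=\{j^2_x\Phi_I:\ x\in Q_I\},\qquad j^2_K\Phi=\bigcup_{x\in K}j^2_x\Phi,\qquad \|\Phi\|=\max\{|z|:\ z\in j^2_L\Phi\}. \]
The set $j^2_K\Phi$ is compact, being the union of the images of the sets $K\cap Q_I$ under the sections $j^2\Phi_I$.

To add two terraced functions, add their smooth parts and concatenate their lists of pairs $(a_j,\phi_j)$. Then $j^2_x(\Phi+\Psi)=j^2_x\Phi+j^2_x\Psi$. This gives $\|\Phi+\Psi\|\leq\|\Phi\|+\|\Psi\|$, as well as the following openness property.
\begin{itemize}
\item[$(\ast)$] An open subset of $J^2L$ which contains $j^2_K\Phi$ also contains $j^2_K(\Phi+\Psi)$ whenever $\|\Psi\|$ is small enough.
\end{itemize}

Most of this section is devoted to the following statement.

\begin{theorem}\label{thm:terraced}
Let $U\subset L$ be an open set containing all points at which $L$ is not transverse to $\gamma$, and let $\delta>0$. There is a terraced function $\Phi$ supported in $U$ with $\|\Phi\|<\delta$ and $j^2_L\Phi\subset\cR$.
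\end{theorem}

\subsection{Integration of sawtooth fields}

Let $V\subset L$ be a chart with coordinates $x_1,\dots,x_n$. Denote by $e_k$ the section of $J^2V$ for which $H_{kk}=1$, while $v$, $p$ and all other entries of $H$ are zero.

\begin{lemma}\label{lem:integration}
Let $W$ be a sawtooth field, let $\chi\geq0$ be a smooth function with compact support in $V$, and let $1\leq k\leq n$. There exist terraced functions $\Psi_\ve$, $0<\ve\leq1$, supported in $V$, and a constant $C$ such that for all $\ve$ and all $x\in V$, every element of $j^2_x\Psi_\ve$ lies within $C\ve$ of $\chi(x)\,w\,e_k$ for some $w\in W(x,x_k/\ve)$.
\end{lemma}

\begin{proof}
The cubic $b(t)=-\frac16t^3+\frac14t^2-\frac1{12}t$, a multiple of the third Bernoulli polynomial, satisfies
\begin{equation}\label{eq:b}
b''(t)=\tfrac12-t,\qquad b(t)=b(t+1)+\tfrac12t^2.
\end{equation}
Given $\psi\in C^\infty(V)$, we first write $\chi\, b(\{\psi\})$ as a terraced function. Choose an integer $B$ with $|\psi|<B$ on $\supp\chi$, and a cut-off function $\wt\chi$ with compact support in $V$ which equals $1$ near $\supp\chi$. For $j\in\bZ$, the function $\phi_j=\wt\chi\cdot(\psi-j+1)-1$ equals $\psi-j$ near $\supp\chi$ and $-1$ outside $\supp\wt\chi$. So
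\[ T[\psi]=\chi\,b(\psi+B)+\sum_{|j|<B}\tfrac12\chi\,(\phi_j^+)^2 \]
is a terraced function supported in $V$. All its branches vanish outside $\supp\chi$. A plate containing a point $x\in\supp\chi$ has index set $\{j:-B<j\leq l\}$ for an integer $l$ with $\psi(x)-l\in[0,1]$. By \eqref{eq:b}, the corresponding branch telescopes to $\chi\,b(\psi-l)$ near $x$, and
\[ b''(\psi(x)-l)\in s(\psi(x)). \]

Now take $\psi=\pm x_k/\ve-g$, with $g$ smooth and independent of $\ve$. On $\supp\chi$ we have $\ve\,d\psi=\pm dx_k+O(\ve)$, and the second derivatives of $\psi$ are bounded independently of $\ve$. Since $b$, $b'$ and $b''$ are bounded on $[0,1]$, the chain rule gives
\[ j^2_x\big(\ve^2\chi\,b(\psi-l)\big)=\chi(x)\,b''(\psi(x)-l)\,e_k+O(\ve), \]
uniformly in $x$ and $l$ as above. Therefore, for $W$ as in \eqref{eq:W}, we may take
\[ \Psi_\ve=\ve^2\sum_{i=1}^m c_i\big(T[x_k/\ve-g_i]+T[-x_k/\ve]\big).\qedhere \]
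\end{proof}

\subsection{Inductive step}

Together, Lemmas \ref{lem:avoid} and \ref{lem:integration} let us avoid the zeros of a function which is affine in $H_{kk}$ with non-zero slope.

\begin{lemma}\label{lem:step}
Let $K$ be a compact subset of a chart $V$, and let $F,G:J^2V\to\bR$ be continuous functions such that, for some $k$,
\[ F(z+we_k)=F(z)+wG(z)\qquad\text{for all }z\in J^2V,\ w\in\bR. \]
Let $\Phi$ be a terraced function such that $G$ has no zero on $j^2_K\Phi$. Then there is a terraced function $\Psi$ supported in $V$, with $\|\Psi\|$ arbitrarily small, such that $F$ has no zero on $j^2_K(\Phi+\Psi)$.
\end{lemma}

\begin{proof}
Fix a cut-off function $\chi\geq 0$ with compact support in $V$ and equal to $1$ on $K$, and let $\delta>0$. For each plate $Q_I$ of $\Phi$ put
\[ z_I(x)=j^2_x\Phi_I,\qquad D_I(x)=-\frac{F(z_I(x))}{G(z_I(x))},\qquad x\in K\cap Q_I. \]
Apply Lemma \ref{lem:avoid} to these finitely many functions $D_I$ to obtain $W$ and $\kappa$. The set
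\[ Z=\bigcup_I\big\{z_I(x)+we_k:\ x\in K\cap Q_I,\ |w|\leq\delta,\ |w-D_I(x)|\geq\kappa\big\} \]
is compact. The function $F$ has no zero on $Z$, because $F(z_I+we_k)=G(z_I)(w-D_I)$.

Let $\Psi_\ve$ be given by Lemma \ref{lem:integration} for $W$, $\chi$ and $k$. Every element of $j^2_K(\Phi+\Psi_\ve)$ lies within $C\ve$ of $Z$. As $Z$ does not depend on $\ve$, it follows that $F$ has no zero on $j^2_K(\Phi+\Psi_\ve)$ for all small $\ve$. Finally $\|\Psi_\ve\|\leq\delta\max|\chi e_k|+C\ve$, which is made arbitrarily small by choosing first $\delta$ and then $\ve$.
\end{proof}

\subsection{Transversalization}

Locally, at most $n$ applications of Lemma \ref{lem:step} will be needed.

\begin{lemma}\label{lem:flag}
Every point $x_*\in L$ lies in an arbitrarily small chart $V$ for which there are continuous functions $F_0,\dots,F_r:J^2V\to\bR$, with $0\leq r\leq n$, such that:
\begin{itemize}
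\item[(a)] $F_0$ does not vanish on the zero jet at $x_*$;
\item[(b)] $F_k(z+we_k)=F_k(z)+wF_{k-1}(z)$ for $1\leq k\leq r$;
\item[(c)] $\cR\cap J^2V=\{F_r\neq0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be a coordinate ball around $x_*$. Trivializing $\gamma$ over the contractible space $T^*V$, write
\[ \gamma=\{(dx,dp)=(X\xi,Y\xi):\ \xi\in\bR^n\}, \]
where the $n\times n$ matrices $X,Y$ depend continuously on $(x,p)$. A jet belongs to $\cR$ if and only if
\[ F(x,v,p,H):=\det(Y-HX)\neq0. \]
The entry $H_{kk}$ occurs only in the $k$-th row of $Y-HX$. So $F$ is a polynomial in $H$ which is affine in each diagonal entry.

Evaluate $X$ and $Y$ at $(x_*,0)$ and consider the polynomial
\begin{equation}\label{eq:P}
P(\lambda_1,\dots,\lambda_n)=\det\big(Y-\diag(\lambda_1,\dots,\lambda_n)X\big).
\end{equation}
Since $\gamma$ is Lagrangian, $X^TY=Y^TX$. Hence, with $\mathrm{i}=\sqrt{-1}$, the matrix $(Y-\mathrm{i}X)^*(Y-\mathrm{i}X)=Y^TY+X^TX$ is positive definite, and so $P(\mathrm{i},\dots,\mathrm{i})\neq0$. Thus some monomial occurs in $P$ with non-zero coefficient. It is square-free, so after renumbering the coordinates it is $\lambda_1\cdots\lambda_r$. Define
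\[ F_r=F,\qquad F_{k-1}=\frac{\partial F_k}{\partial H_{kk}}\quad\text{for }k=r,\dots,1. \]
Each $F_k$ is still affine in every diagonal entry of $H$, which gives (b). The value of $F_0$ on the zero jet at $x_*$ is the chosen coefficient, which gives (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:terraced}]
The set of points at which $L$ is not transverse to $\gamma$ is compact. By Lemma \ref{lem:flag} it is covered by the interiors of finitely many compact sets $K_\alpha$, each contained in a chart $V_\alpha\subset U$ with functions $F^\alpha_0,\dots,F^\alpha_{r_\alpha}$ satisfying (b) and (c), and such that $F_0^\alpha$ does not vanish on the zero jets over $K_\alpha$. The complement $K'$ of these interiors is compact, and the zero jets over $K'$ belong to $\cR$. After decreasing $\delta$ we may assume that all jets of norm less than $\delta$ over $K_\alpha$ satisfy $F_0^\alpha\neq0$, and that all those over $K'$ belong to $\cR$.

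Consider the conditions
\[ (\alpha,k):\qquad F_k^\alpha\text{ has no zero on }j^2_{K_\alpha}\Phi. \]
Condition $(\alpha,0)$ holds whenever $\|\Phi\|<\delta$. Start from $\Phi=0$ and run through the pairs $(\alpha,k)$ with $1\leq k\leq r_\alpha$ in lexicographic order. When we reach $(\alpha,k)$, condition $(\alpha,k-1)$ holds. By (b) and Lemma \ref{lem:step}, we achieve $(\alpha,k)$ by adding to $\Phi$ a terraced function supported in $V_\alpha$. We take it so small that $\|\Phi\|<\delta$ remains true and, by $(\ast)$, all earlier conditions persist.

After finitely many steps, $(\alpha,r_\alpha)$ holds for every $\alpha$. By (c) this says that $j^2_{K_\alpha}\Phi\subset\cR$. Also $j^2_{K'}\Phi\subset\cR$, since $\|\Phi\|<\delta$.
\end{proof}

\subsection{Ridgification of terraces}

It remains to put the faults in general position and to split off the earthquake.

\begin{proof}[Proof of Theorem \ref{thm:main}]
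Apply Theorem \ref{thm:terraced} with $U=L\setminus A$ and a small $\delta$, and write the resulting $\Phi$ as in \eqref{eq:terraced}. For $\eta\in(0,1)^m$ consider the terraced function
\[ \Phi^\eta=f+\sum_{j=1}^m(a_j+\eta_j)\big((\phi_j-\eta_j)^+\big)^2, \]
which is again supported in $U$. Denote its plates by $Q_I^\eta$. If $\eta^\nu\to0$ and points $x^\nu\in Q_I^{\eta^\nu}$ converge to $x$, then $x\in Q_I$ and $j^2_{x^\nu}\Phi_I^{\eta^\nu}\to j^2_x\Phi_I$. Since $L$ is compact and there are finitely many $I$, the set $j^2_L\Phi^\eta$ lies in any given neighborhood of $j^2_L\Phi$ once $\eta$ is small. So for all small $\eta$ we have
\[ j^2_L\Phi^\eta\subset\cR,\qquad\|\Phi^\eta\|<\delta. \]
By Sard's theorem we can choose such an $\eta$ with the further property that, for each non-empty $I$, the point $(\eta_j)_{j\in I}$ is a regular value of $(\phi_j)_{j\in I}:L\to\bR^I$. Then the smooth functions $\psi_j=\sqrt{a_j+\eta_j}\,(\phi_j-\eta_j)$ have regular, mutually transverse zero sets $N_j$, and
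\[ \Phi^\eta=f+\sum_j(\psi_j^+)^2. \]

Let $\beta:\bR\to[0,1]$ be smooth, supported in $[-1,1]$ and equal to $1$ near $0$. For small $\rho>0$ put
\[ \theta_j=\beta(\psi_j/\rho),\qquad E=\sum_j\theta_j(\psi_j^+)^2,\qquad h=\Phi^\eta-E=f+\sum_j(1-\theta_j)(\psi_j^+)^2. \]
The terms of $E$ with $N_j=\varnothing$ are then zero and can be omitted. The function $h$ is smooth, and $|dE|=O(\rho)$. Let $L_t$ be the earthquake isotopy from $L$ to the graph of $dE$, followed by the fiberwise translations $(x,p)\mapsto(x,p+t\,dh)$, $t\in[0,1]$, with time rescaled to $[0,1]$.

Each $L_t$ is the graph of a convex combination of $0$, $dE$ and $d\Phi^\eta$. So for small $\delta$ and $\rho$ the isotopy is $C^0$-small and stays in the interior of our disk bundle. The translations form a Hamiltonian flow, and we cut off its Hamiltonian outside a neighborhood of $\bigcup_tL_t$ to obtain a Hamiltonian isotopy of $M$. Thus $L_t$ is a ridgy isotopy satisfying (1). Both $E$ and $h$ have compact support in $U$, which gives (2).

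Finally, $L_1$ is the graph of $d\Phi^\eta$, which is the union of the graphs of the $d\Phi_I^\eta$ over the plates $Q_I^\eta$. The plates are now codimension zero submanifolds with corners, so the tangent planes of $L_1$ are the planes determined by the jets in $j^2_L\Phi^\eta$. These jets belong to $\cR$ and have norm less than $\delta$. This proves $L_1\pitchfork\gamma$ and (3).
\end{proof}

\section{Adapted version}\label{sec:adapted}

\subsection{Boundaries and collars}

The arguments above apply unchanged when $L$ is a compact manifold with boundary or corners, provided charts with corners are allowed. If Sard's theorem is applied on each boundary stratum as well, the faults and their intersections are transverse to these strata. For $L\subset M$ one uses the Weinstein neighborhood of a slight enlargement of $L$, to which $h$ is extended. So Theorem \ref{thm:main} holds in this case too.

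For applications one wants the isotopy to respect a system of collars. Such a system provides, near each corner point of order $k\geq1$, coordinates $(y,u)\in\bR^{n-k}\times[0,1)^k$. They are compatible in the usual sense: at a nearby boundary point the collar coordinates are those $u_i$ which vanish there, and the collar projection sets them to zero. Following \cite[Section 5]{AGEN22}, a Lagrangian field $\gamma$ is \emph{vertically adapted} if near each boundary point it is the product of a Lagrangian field on $T^*\bR^{n-k}$ with the vertical field $\{du=0\}$ on $T^*[0,1)^k$. A ridgy isotopy $L_t$ is \emph{adapted} if near each boundary point every $L_t$ is the product of a ridgy Lagrangian in $T^*\bR^{n-k}$ with the zero section $[0,1)^k$.

\subsection{Adapted transversalization}

We recover \cite[Theorem 5.4]{AGEN22} together with its $C^0$-close and relative forms.

\begin{theorem}\label{thm:adapted}
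Let $L$ be a compact manifold with corners and a system of collars, and let $\gamma$ be a vertically adapted Lagrangian field on $T^*L$. Then the zero section admits an adapted ridgy isotopy $L_t$ with $L_1\pitchfork\gamma$ and with properties {\rm(1)--(3)} of Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
Call a function \emph{collared} if near each boundary point it does not depend on the collar coordinates at that point. It suffices to make $E$ and $h$ collared. These two functions are built, by algebraic operations and composition with functions of one variable, from the following ingredients:
\begin{itemize}
\item the approximations $\wh D_i$ in Lemma \ref{lem:avoid} and the cut-off functions $\chi,\wt\chi$;
\item the coordinates $x_1,\dots,x_r$ selected in each chart by Lemma \ref{lem:flag}.
\end{itemize}
So we only need these ingredients to be collared.

In a collar chart, take a product of a bump function of $y$ and of bump functions of the individual $u_i$ which are constant near $u_i=0$. This product is collared. Hence there are collared partitions of unity subordinate to any open cover. Linear combinations of their members give collared cut-off functions, and collared uniform approximations to any continuous function on a compact set. This settles the first item.

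For the second, if $x_*$ is an interior point, take $V$ disjoint from the boundary. Otherwise take for $V$ a collar chart $(y,u)$ at $x_*$. Since $\gamma\subset\{du=0\}$ at $(x_*,0)$, the rows of $X$ corresponding to the coordinates $u_i$ vanish there. The polynomial \eqref{eq:P} therefore does not involve the corresponding variables. So $x_1,\dots,x_r$ are among the coordinates $y$, which are collared.
\end{proof}

\end{document}
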